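\documentclass[12pt]{elsarticle}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GP}{\mathrm{GP}}

\begin{document}

\begin{frontmatter}
\title{On maximality and stability of cliques in generalised Paley graphs of square order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of an odd prime $p$, and let $q+1=mw$ with $m\ge2$ and $w\ge3$. Goryainov, Shalaginov and Yip constructed two families of cliques of size $w$ or $w+1$ in the generalised Paley graph $\GP(q^2,m)$, and conjectured that they are maximal when $p\nmid(m-1)$. We prove both conjectures and settle all remaining parameters: the cliques are maximal if and only if $w-1$ is not a power of $p$. In that case, any vertex outside such a clique is adjacent to at most about two thirds of it. We also show that a clique with more than $w+p^{\lfloor\log_pw\rfloor}$ vertices lies in a clique that is an affine image of a subfield. In particular, for prime $q$ and even $w$, the second largest maximal cliques have size exactly $w+1$.
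\end{abstract}

\begin{keyword}
generalised Paley graph; maximal clique; affine plane; polynomial method; Hilton--Milner theorem
\MSC[2020] 05C25\sep 05C69\sep 11T06\sep 51E15
\end{keyword}
\end{frontmatter}

\section{Introduction}

In this paper $q$ is always a power of an odd prime $p$, and $\F_q$ is the field of order $q$. We fix a divisor $m\ge2$ of $q+1$ and write
$$w=\frac{q+1}{m},\qquad \bar x=x^q\quad(x\in\F_{q^2}).$$

The \emph{generalised Paley graph} $\GP(q^2,m)$ \cite{C88,LP09} has vertex set $\F_{q^2}$, with $x$ joined to $y$ whenever $x-y$ is a nonzero $m$-th power. The case $m=2$ is the Paley graph. A clique is \emph{maximal} if no vertex can be added to it. The subfield $\F_q$ is a clique, and the cliques of the form $a\F_q+b$ with $a\ne0$ are called \emph{canonical}. By the work of Blokhuis \cite{B84} and Sziklai \cite{S99}, they are precisely the cliques of maximum size.

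For $m=2$, non-canonical maximal cliques of size $\frac{q+1}{2}$ or $\frac{q+3}{2}$ were found by Baker et al.\ \cite{BEHW96} and by Goryainov et al.\ \cite{GKSV18}. Goryainov, Shalaginov and Yip \cite{GSY23} carried both constructions over to every $m$. Their \emph{$(\F_q,\alpha)$-construction} takes a vertex $u\notin\F_q$ together with the set $N(u)$ of its neighbours in $\F_q$, and adds $\bar u$ if $w$ is even. Their \emph{$\alpha Q_0$-construction} takes $w$ points of an oval, and adds its centre if $w$ is even. For each construction, they conjectured that the resulting clique is maximal provided that $w\ge3$ and $p\nmid(m-1)$ \cite[Sections 4.3 and 4.4]{GSY23}. Their main theorem on this question includes the following estimate.

\begin{lemma}[{\cite[Theorem 5.3]{GSY23}}]\label{lem:GSY}
If $w\ge3$, $p\nmid(m-1)$ and $u\in\F_{q^2}\setminus\F_q$, then every clique containing $N(u)\cup\{u\}$ has at most $w-1+\gcd(q-1,w-2)$ vertices.
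\end{lemma}

This proves the first conjecture when the greatest common divisor is at most $2$. Martin and Yip used character sums to prove it when $m$ is small compared with $\sqrt q$.

\begin{lemma}[\cite{MY25}]\label{lem:MY}
If $m\ge3$ and $q>10m^4/(m-1)^2$, then the $(\F_q,\alpha)$-construction gives a maximal clique.
\end{lemma}

Brouwer et al.\ \cite{BGSY} studied the same configuration in an arbitrary Desarguesian net. They showed that it lies in a unique maximal clique, and that the bound in Lemma~\ref{lem:GSY} is attained for suitable nets. Hence further progress has to use the multiplicative structure of $\GP(q^2,m)$.

Our main result, Theorem~\ref{thm:main}, decides maximality for all $q$ and $m$. For $w\ge3$, both constructions are maximal \emph{if and only if $w-1$ is not a power of $p$}; otherwise they extend to an affine image of the subfield of order $(w-1)^2$. This proves the two conjectures, and shows exactly how far the hypothesis $p\nmid(m-1)$ can be weakened. The theorem also gives a robust form of maximality: more than $\frac{2w+2}{3}$ of the vertices on the line or oval (together with $u$, in the first case) already determine the maximal clique.

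It is natural to ask whether these cliques are the second largest maximal cliques. Sziklai \cite[Theorem 1.3]{S99} proved for $m\ge3$ that a non-canonical maximal clique has at most $q-(1-1/m)\sqrt q$ vertices. The bounds in \cite[Theorem 6.1]{GSY23} are quadratic in $w$. For prime $q$, Sz\H{o}nyi's theorem on directions \cite{Sz99} gives $2w-3$. In Theorem~\ref{thm:stable} we obtain, for all $q$ and $m$, the bound $w+p^{\lfloor\log_pw\rfloor}$, with subfields as the only exceptions. For prime $q$ this is $w+1$, which is attained for every even $w\ge4$. We do not determine the second largest size in all cases; see Remark~\ref{rem:open}.

Section~\ref{sec:prelim} fixes the notation and recalls the two constructions. In Section~\ref{sec:geometry} we count common neighbours on lines and ovals. Theorem~\ref{thm:main} is proved in Section~\ref{sec:maximal}, and Section~\ref{sec:stability} is devoted to stability.

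\section{Preliminaries}\label{sec:prelim}

\subsection{Adjacency and automorphisms}

A nonzero $x\in\F_{q^2}$ is an $m$-th power exactly when $x^{(q-1)w}=1$. Thus
\begin{equation}\label{eq:adj}
x\text{ and }y\text{ are equal or adjacent}\iff (x-y)^w=(\bar x-\bar y)^w.
\end{equation}
If $a$ is a nonzero $m$-th power, then $x\mapsto ax+b$ is an automorphism of $\GP(q^2,m)$. Such a map takes any given edge to $\{0,1\}$. The maps with $a\in\F_q^*$ and $b\in\F_q$ preserve $\F_q$ and act transitively on $\F_{q^2}\setminus\F_q$.

Since $mw\equiv1\pmod p$, we have $p\nmid w$, and $p\mid(m-1)$ if and only if $p\mid(w-1)$.

\subsection{Subfields as cliques}

\begin{lemma}\label{lem:subfield}
Let $r>1$ be a power of $p$ such that $(r+1)\mid w$. Then $q$ is an odd power of $r$, $q>r$, and $\F_{r^2}$ is a clique in $\GP(q^2,m)$ with $\F_{r^2}\cap\F_q=\F_r$.
\end{lemma}
\begin{proof}
Write $r=p^k$ and $q=p^e$. The order of $p$ modulo $r+1$ is $2k$, and $p^e\equiv-1\equiv p^k\pmod{r+1}$. Hence $e\equiv k\pmod{2k}$; also $r<w<q$. Therefore $\bar x=x^r$ on $\F_{r^2}$, and $(\bar x/x)^w=x^{(r-1)w}=1$ for all $x\in\F_{r^2}^*$.
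\end{proof}

\subsection{The two constructions}

Fix $\alpha\in\F_{q^2}^*$ with $\bar\alpha=-\alpha$. The group $Q=\{\zeta\in\F_{q^2}:\zeta\bar\zeta=1\}$ has order $q+1$, and is an oval when $\F_{q^2}$ is viewed as an affine plane over $\F_q$. Let $Q_0$ be its subgroup of order $w$. For $u\in\F_{q^2}\setminus\F_q$, put
$$P_u(X)=(X-u)^w-(X-\bar u)^w.$$

\begin{lemma}\label{lem:Pu}
For $u\in\F_{q^2}\setminus\F_q$, we have $|N(u)|=w-1$, $N(\bar u)=N(u)$, and
$$P_u(X)=w(\bar u-u)\prod_{x\in N(u)}(X-x).$$
\end{lemma}
\begin{proof}
By \eqref{eq:adj}, $N(u)$ is the set of roots of $P_u=-P_{\bar u}$ in $\F_q$. The leading term of $P_u$ is $w(\bar u-u)X^{w-1}$. For $\zeta\in Q_0\setminus\{1\}$, the element $x=(\zeta u-\bar u)/(\zeta-1)$ satisfies $\bar x=x$ and $x-\bar u=\zeta(x-u)$. This gives $w-1$ distinct roots in $\F_q$.
\end{proof}

By \eqref{eq:adj}, $u$ and $\bar u$ are adjacent exactly when $w$ is even. The adjacencies on the oval $\alpha Q$ were determined in \cite[Section 4.4]{GSY23}; we recall what we need.

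\begin{lemma}\label{lem:oval}
Let $\zeta\in Q_0$ and $\eta\in Q\setminus\{\zeta\}$. Then $\alpha\zeta$ is adjacent to $\alpha\eta$ if and only if $\eta\in Q_0$, and it is adjacent to $0$ if and only if $w$ is even.
\end{lemma}
\begin{proof}
The quotient $\bar x/x$ equals $(\eta\zeta)^{-1}$ for $x=\alpha(\eta-\zeta)$, and $-\zeta^{-2}$ for $x=\alpha\zeta$. Now apply \eqref{eq:adj}.
\end{proof}

The cliques given by the $(\F_q,\alpha)$-construction and the $\alpha Q_0$-construction are, respectively,
$$
C_u=\begin{cases}N(u)\cup\{u\}&\text{if $w$ is odd},\\ N(u)\cup\{u,\bar u\}&\text{if $w$ is even},\end{cases}
\qquad
O=\begin{cases}\alpha Q_0&\text{if $w$ is odd},\\ \alpha Q_0\cup\{0\}&\text{if $w$ is even}.\end{cases}
$$
Both have size $w$ for odd $w$, and size $w+1$ for even $w$. For even $w$, the paper \cite{GSY23} also considers the $(\alpha\F_q,1)$-construction and the $Q_0$-construction. These are the images of $C_\alpha$ and $O$ under the automorphism $x\mapsto\alpha^{-1}x$, so they need no separate treatment.

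\section{Common neighbours on lines and ovals}\label{sec:geometry}

In this section we assume that $w\ge3$.

\subsection{Neighbourhoods in the line $\F_q$}

We first ask when two vertices can have the same neighbourhood in $\F_q$.

\begin{lemma}\label{lem:same}
Let $u,v\in\F_{q^2}\setminus\F_q$ with $v\notin\{u,\bar u\}$. If $N(u)=N(v)$, then $w-1$ is a power of $p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Pu}, $P_v=\lambda P_u$ for some $\lambda\ne0$. The linear operator $F\mapsto F-w^{-1}(X-\bar v)F'$ sends $(X-c)^w$ to $(\bar v-c)(X-c)^{w-1}$. Applying it, we get
$$(\bar v-v)(X-v)^{w-1}=\lambda(\bar v-u)(X-u)^{w-1}-\lambda(\bar v-\bar u)(X-\bar u)^{w-1}.$$
Write $w-1=rs$, where $r\ge1$ is a power of $p$ and $p\nmid s$. In the variable $Z=X^r$, the identity becomes
$$(Z-v^r)^s=a(Z-u^r)^s+b(Z-\bar u^r)^s\qquad\text{with }ab\ne0.$$
Suppose that $s\ge2$, and put $A=(v-u)^r$ and $B=(v-\bar u)^r$, both nonzero. Evaluating the identity and its derivative at $Z=v^r$ gives $aA^s=-bB^s$ and $aA^{s-1}=-bB^{s-1}$. Hence $A=B$, that is, $u=\bar u$, a contradiction. So $s=1$.
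\end{proof}

Next we show that distinct neighbourhoods are far apart. The key is the first identity below, which is an analogue of Stieltjes' equilibrium relation for the zeros of classical orthogonal polynomials (see \cite[Section 6.7]{Sze}).

\begin{lemma}\label{lem:stieltjes}
Let $u\in\F_{q^2}\setminus\F_q$ and $x\in N(u)$. Then
$$\sum_{t\in N(u)\setminus\{x\}}\frac{2}{x-t}=\frac{w-1}{x-u}+\frac{w-1}{x-\bar u}
\qquad\text{and}\qquad
\sum_{t\in N(u)}2t=(w-1)(u+\bar u).$$
\end{lemma}
\begin{proof}
Put $A=(x-u)^{-1}$, $B=(x-\bar u)^{-1}$ and $c=(x-u)^w=(x-\bar u)^w$. Then
$$P_u'(x)=wc(A-B)\ne0,\qquad P_u''(x)=w(w-1)c(A^2-B^2).$$
By Lemma~\ref{lem:Pu}, the first sum equals $P_u''(x)/P_u'(x)=(w-1)(A+B)$. The second identity follows by comparing the coefficients of $X^{w-2}$ in Lemma~\ref{lem:Pu}.
\end{proof}

\begin{proposition}\label{prop:line}
Assume that $w-1$ is not a power of $p$. If $u,v\in\F_{q^2}\setminus\F_q$ and $v\notin\{u,\bar u\}$, then
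$$|N(u)\cap N(v)|\le\frac{2w-1}{3}.$$
\end{proposition}
\begin{proof}
Let $k=|N(u)\cap N(v)|$. Let $S$ consist of $u,\bar u,v,\bar v$ and the symmetric difference of $N(u)$ and $N(v)$, so that $|S|=2(w-1-k)+4$. For $t\in S$, set
$$
e_t=\begin{cases}
2&\text{if }t\in N(u)\setminus N(v),\\
-2&\text{if }t\in N(v)\setminus N(u),\\
1-w&\text{if }t\in\{u,\bar u\},\\
w-1&\text{if }t\in\{v,\bar v\},
\end{cases}
$$
and consider the polynomial
$$G(X)=\prod_{t\in S}(X-t)\cdot\sum_{t\in S}\frac{e_t}{X-t}.$$
By Lemma~\ref{lem:same}, there is some $t\in N(u)\setminus N(v)$. As $p$ is odd, $G(t)\ne0$, and thus $G\ne0$.

We have $\sum e_t=0$, and $\sum e_tt=0$ by the second identity of Lemma~\ref{lem:stieltjes}. So the expansion of $\sum e_t/(X-t)$ in powers of $X^{-1}$ has no terms in $X^{-1}$ or $X^{-2}$, and $\deg G\le|S|-3$.

Let $x\in N(u)\cap N(v)$, and subtract the first identity of Lemma~\ref{lem:stieltjes} for $v$ from that for $u$. The terms with $t\in N(u)\cap N(v)$ cancel, leaving $\sum_{t\in S}e_t/(x-t)=0$. Hence $G$ has at least $k$ roots, and $k\le|S|-3=2w-2k-1$.
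\end{proof}

For comparison, the estimate behind Lemma~\ref{lem:MY} is $|N(u)\cap N(v)|\le q/m^2+3\sqrt q$ \cite{MY25}. It is stronger for fixed $m$ and large $q$, but says nothing once $w\le3\sqrt q$.

\subsection{Neighbourhoods in the oval $\alpha Q$}

We pass from the oval to the line by the map $\psi$ of \cite{GMS22} and \cite[Section 4.5]{GSY23}. It is not an automorphism, but it preserves adjacency among the neighbours of $\alpha$. For $m=2$, this observation is used in the same way in \cite{BGSY}.

\begin{proposition}\label{prop:oval}
Assume that $w-1$ is not a power of $p$. Then a vertex $z\notin O$ has at most $\frac{2w+2}{3}$ neighbours in $\alpha Q_0$.
\end{proposition}
\begin{proof}
Suppose that $z$ has $k\ge1$ neighbours in $\alpha Q_0$. By Lemma~\ref{lem:oval}, $z\notin\alpha Q\cup\{0\}$. Multiplication by an element of $Q_0$ is an automorphism preserving $O$ and $\alpha Q$, so we may assume that $z$ is adjacent to $\alpha$. For $t\ne\alpha$, let $\psi(t)=\alpha(t+\alpha)/(t-\alpha)$. Then
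\begin{equation}\label{eq:psi}
\psi(t)-\alpha=\frac{2\alpha^2}{t-\alpha},\qquad
\psi(t)-\psi(t')=\frac{2\alpha^2(t'-t)}{(t-\alpha)(t'-\alpha)}.
\end{equation}
Moreover, $\overline{\psi(t)}=-\alpha(\bar t-\alpha)/(\bar t+\alpha)$, and this equals $\psi(t)$ if and only if $t\bar t=-\alpha^2=\alpha\bar\alpha$. Thus $\psi(t)\in\F_q$ exactly when $t\in\alpha Q$. Also, $\psi$ is injective, omits the value $\alpha$, and sends $0$ to $\bar\alpha$. It follows that $v=\psi(z)$ lies outside $\F_q\cup\{\alpha,\bar\alpha\}$.

Let $t\in\alpha Q_0\setminus\{\alpha\}$ be adjacent to $z$. Then $t-\alpha$, $z-\alpha$, $z-t$ and $2\alpha^2\in\F_q^*$ are nonzero $m$-th powers, so \eqref{eq:psi} shows that $\psi(t)\in N(\alpha)\cap N(v)$. By Proposition~\ref{prop:line}, $k-1\le\frac{2w-1}{3}$.
\end{proof}

\section{Maximality of the two constructions}\label{sec:maximal}

If $w\le2$, then each of $C_u$ and $O$ lies in a canonical clique. The following theorem covers all other cases.

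\begin{theorem}\label{thm:main}
Let $m\ge2$ be a divisor of $q+1$ with $w=\frac{q+1}{m}\ge3$, and let $u\in\F_{q^2}\setminus\F_q$. The following statements hold in $\GP(q^2,m)$.
\begin{enumerate}
\item[\rm(1)] If $w-1$ is not a power of $p$, then $C_u$ and $O$ are maximal cliques. Moreover,
\begin{enumerate}
\item[\rm(1.1)] a clique containing $u$ and more than $\frac{2w-1}{3}$ elements of $\F_q$ is contained in $C_u$;
\item[\rm(1.2)] a clique containing more than $\frac{2w+2}{3}$ elements of $\alpha Q_0$ is contained in $O$.
\end{enumerate}
\item[\rm(2)] If $r=w-1$ is a power of $p$, then neither $C_u$ nor $O$ is maximal. Each of them is contained in a maximal clique of size $r^2$, of the form $a\F_{r^2}+b$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $C$ be a clique as in (1.1). For every $v\in C\setminus\F_q$, we have $C\cap\F_q\subset N(u)\cap N(v)$, so $v\in\{u,\bar u\}$ by Proposition~\ref{prop:line}. Since $u$ and $\bar u$ are adjacent only for even $w$, we get $C\subset C_u$. Statement (1.2) follows from Proposition~\ref{prop:oval}. Finally, $w\ge3$ gives $|N(u)|=w-1>\frac{2w-1}{3}$ and $|\alpha Q_0|=w>\frac{2w+2}{3}$, so both cliques are maximal.

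(2) By Lemma~\ref{lem:subfield}, $\F_{r^2}$ is a clique meeting $\F_q$ in $\F_r$. After applying an automorphism $x\mapsto ax+b$ with $a\in\F_q^*$ and $b\in\F_q$, we may assume that $u\in\F_{r^2}$. Since $|N(u)|=r$, we then have $N(u)=\F_r$ and $C_u\subset\F_{r^2}$.

To see that $\F_{r^2}$ is maximal, let $v$ be a vertex adjacent to $0$, $1$ and $u$. If $v\in\F_q$, then $v\in N(u)=\F_r$. Otherwise, $\zeta=\bar v/v$ and $\eta=(\bar v-1)/(v-1)$ are distinct elements of $Q_0$. As $|Q_0|=r+1$, we have $Q_0\subset\F_{r^2}$, and so $v=(1-\eta)/(\zeta-\eta)\in\F_{r^2}$.

Since $w$ is even, multiplication by $\alpha$ is an automorphism. Thus $\alpha\F_{r^2}$ is a maximal clique, and it contains $O$. Both inclusions are proper, because $|C_u|=|O|=r+2<r^2$.
\end{proof}

We obtain the two conjectures of \cite{GSY23}.

\begin{corollary}
If $m\mid(q+1)$, $2\le m\le\frac{q+1}{3}$ and $p\nmid(m-1)$, then the $(\F_q,\alpha)$-, $(\alpha\F_q,1)$-, $Q_0$- and $\alpha Q_0$-constructions give maximal cliques whenever they are defined.
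\end{corollary}
\begin{proof}
We have $w-1\ge2$ and $p\nmid(w-1)$, so Theorem~\ref{thm:main}(1) applies.
\end{proof}

\begin{example}
By Lemma~\ref{lem:subfield}, case (2) of Theorem~\ref{thm:main} occurs exactly for
$$q=r^k,\qquad m=\frac{r^k+1}{r+1},$$
where $r$ is an odd prime power and $k\ge3$ is odd. The family with $k=3$ is \cite[Example 5.9]{GSY23}, and the graph $\GP(243^2,61)$ mentioned in that paper has $r=3$ and $k=5$. On the other hand, in $\GP(27^2,4)$ we have $w-1=6$, so both cliques are maximal even though $p\mid(m-1)$.
\end{example}

\section{Stability of canonical cliques}\label{sec:stability}

We now turn to arbitrary cliques, and drop the assumption $w\ge3$. We work with the space spanned by the polynomials $(X-c)^w$. This idea, and the use of unique factorisation to recognise a Frobenius map, come from the proofs of the Carlitz--McConnel theorem by Bruen and Levinger \cite{BL73} and Lenstra \cite{L90}. Those proofs concern maps defined on the whole field, whereas we have only slightly more than $w$ points at our disposal.

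Let $J$ be the set of integers $j\in[0,w]$ such that $p\nmid\binom wj$, and let $L$ be the $\F_{q^2}$-span of $\{X^j:j\in J\}$. Note that $L$ contains $1$ and all the polynomials $(X-c)^w$.

\begin{lemma}\label{lem:transfer}
Let $C$ be a clique with $|C|\ge w$. For each $F\in L$, there is a unique $F^*\in L$ that has the same coefficient of $X^w$ as $F$ and satisfies $F^*(x)=F(\bar x)$ for all $x\in C$. The map $F\mapsto F^*$ is linear and injective, it fixes $1$, and it sends $(X-\bar x)^w$ to $(X-x)^w$ for each $x\in C$.
\end{lemma}
\begin{proof}
We claim that $1$ and the polynomials $(X-\bar x)^w$, $x\in C$, span $L$. If a linear functional $\ell$ on $L$ vanishes on all of them, then the polynomial
$$\sum_{j\in J}\binom wj\ell(X^j)(-Z)^{w-j}$$
has degree less than $w$ and at least $w$ roots. So it is zero, and $\ell=0$, proving the claim.

Write $F=c+\sum_{x\in C}c_x(X-\bar x)^w$. By \eqref{eq:adj}, the polynomial $F^*=c+\sum_{x\in C}c_x(X-x)^w$ has the required properties. Uniqueness and injectivity hold because a polynomial of degree less than $w$ with $w$ roots is zero. The other assertions follow from the formula for $F^*$.
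\end{proof}

As a first consequence, in $\GP(q^2,m)$ the uniqueness result of \cite{BGSY} holds for all cliques of size $w$, not just for $N(u)\cup\{u\}$.

\begin{proposition}\label{prop:unique}
A clique in $\GP(q^2,m)$ with at least $w$ vertices is contained in exactly one maximal clique.
\end{proposition}
\begin{proof}
Let $|C|\ge w$, and suppose that $C\cup\{y\}$ and $C\cup\{z\}$ are cliques. By the uniqueness in Lemma~\ref{lem:transfer}, they define the same map $F\mapsto F^*$ as $C$. For $F=(X-\bar y)^w$, the first clique gives $F^*=(X-y)^w$ and the second gives $F^*(z)=F(\bar z)$. By \eqref{eq:adj}, $y$ and $z$ are equal or adjacent. Hence the union of all cliques containing $C$ is a clique.
\end{proof}

The number $w$ cannot be lowered, since $N(u)$ lies both in $\F_q$ and in a maximal clique containing $u$. We come to the stability theorem.

\begin{theorem}\label{thm:stable}
Let $R=p^{\lfloor\log_pw\rfloor}$, and let $C$ be a clique in $\GP(q^2,m)$ with $0,1\in C$ and $|C|>w+R$. Then either $C\subset\F_q$, or $C$ is contained in the clique $\F_{r^2}$ for some power $r>1$ of $p$ with $(r+1)\mid w$.
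\end{theorem}
\begin{proof}
Write $w=a+bR$ with $0\le a<R$ and $1\le b<p$, and let $I$ be the set of integers $i\in[0,a]$ with $p\nmid\binom ai$. Since $(1+X)^w=(1+X)^a(1+X^R)^b$ in characteristic $p$, we have
$$J=\{i+kR:\ i\in I,\ 0\le k\le b\}.$$
Thus $|J|=(b+1)|I|$, and any $R$ consecutive integers in $[0,w]$ include exactly $|I|$ elements of $J$. Let $L_0$ be the span of the monomials $X^{i+kR}$ with $i\in I$ and $0\le k<b$. Then $L_0$ and $X^RL_0$ are subspaces of $L$, and $L_0$ contains $1$ and all the polynomials $(X-c)^{w-R}$. By Lemma~\ref{lem:transfer}, the space of pairs
$$W=\big\{\big(F^*,(X^RF)^*\big):F\in L_0\big\}$$
has dimension $b|I|$, and every $(A,B)\in W$ satisfies
\begin{equation}\label{eq:pairs}
\deg A<w,\qquad B(x)=\bar x^RA(x)\quad\text{for all }x\in C.
\end{equation}

Define the degree of $(A,B)$ to be $\max\{\deg A,\deg B\}$, and call $(A_1,B_1)$ and $(A_2,B_2)$ \emph{parallel} if $A_1B_2-A_2B_1=0$. We claim that any two elements of $W$ are parallel. Let $(A_0,B_0)$ be a nonzero element of $W$ of least degree $s$; it suffices to show that every element of $W$ is parallel to it. If not, let $(A_1,B_1)$ be a counterexample of least degree $t$, so that $s\le t\le w$. The nonzero polynomial $A_0B_1-A_1B_0$ vanishes on $C$ by \eqref{eq:pairs}, and hence
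\begin{equation}\label{eq:st}
s+t\ge|C|\ge w+R+1.
\end{equation}

For $0\le j\le w$, let $V_j\subset(\F_{q^2})^2$ be the space of coefficient vectors at $X^j$ of those elements of $W$ that have degree at most $j$. Then $\dim W=\sum_j\dim V_j$, and we have the following restrictions.
\begin{itemize}
\item If $j\notin J$ or $j<s$, then $V_j=0$.
\item If $s\le j<t$, then $\dim V_j\le1$. Indeed, an element $(A,B)$ of degree at most $j$ satisfies $A_0B-AB_0=0$. The coefficient of $X^{s+j}$ in this identity shows that $V_j$ lies in the span of the leading coefficient vector of $(A_0,B_0)$.
\item By \eqref{eq:pairs}, $\dim V_w\le1$.
\end{itemize}
Since $w\in J$ and $J$ is invariant under $j\mapsto w-j$, we obtain
$$\dim W\le|J\cap[s,w]|+|J\cap[t,w]|-1=|J\cap[s,w]|+|J\cap[0,w-t]|-1.$$
By \eqref{eq:st}, at least $R$ consecutive integers lie strictly between $w-t$ and $s$. Therefore $\dim W\le|J|-|I|-1=b|I|-1$. This contradiction proves the claim.

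Put $f=(X^R)^*$. Every element of $W$ is parallel to $(1,f)\in W$, that is, $(X^RF)^*=fF^*$ for all $F\in L_0$. For $x\in C$, take $F=(X-\bar x)^{w-R}$. Then $(X-\bar x)^w=X^RF-\bar x^RF$, and Lemma~\ref{lem:transfer} yields
$$(X-x)^w=(f-\bar x^R)F^*.$$
With $x=0$, we see that $f$ divides $X^w$. As $f(0)=0$ and $f(1)=1$, we get $f=X^k$ with $1\le k\le w$. With $x=1$, we see that $X^k-1$ divides $(X-1)^w$. So $k$ is a power of $p$, and $\rho=R/k$ is a power of $p$ with $1\le\rho\le R$. For $x\in C$ we have $x^k=\bar x^R$, hence $x=\bar x^\rho$ and $\bar x=x^\rho$. Thus $C$ is contained in the subfield
$$E=\{x\in\F_{q^2}:\bar x=x^\rho\}.$$

Suppose that $C\not\subset\F_q$. Then $x\mapsto\bar x$ is an automorphism of $E$ of order $2$, so $E=\F_{r^2}$ for some power $r>1$ of $p$, and $x^r=\bar x=x^\rho$ on $E$. Hence $\rho$ is an odd power of $r$, and in particular $r\le R<|C|$. Let $y$ generate $E^*$, so that $\zeta=y^{r-1}$ has order $r+1$. The $\F_r$-linear map $x\mapsto\bar x-\zeta x$ on $E$ vanishes at $y$, so it takes at most $r$ values. Consequently, there are distinct $x_1,x_2\in C$ with $\bar x_1-\bar x_2=\zeta(x_1-x_2)$. By \eqref{eq:adj}, $\zeta^w=1$, that is, $(r+1)\mid w$. By Lemma~\ref{lem:subfield}, $E$ is a clique.
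\end{proof}

Note that $R\le q/p$, and that $w+R<2w$ whenever $w\ge2$.

\begin{corollary}\label{cor:stable}
A non-canonical maximal clique in $\GP(q^2,m)$ either has at most $w+p^{\lfloor\log_pw\rfloor}$ vertices, or has the form $a\F_{r^2}+b$ with $(r+1)\mid w$. The second case does not occur if $m$ is even, if $\log_pq$ is a power of $2$, or if $w<p$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem~\ref{thm:stable} after moving an edge of the clique to $\{0,1\}$. If $(r+1)\mid w$, then $w>p$, and $q=r^k$ for an odd $k\ge3$ by Lemma~\ref{lem:subfield}. Moreover, $m$ then divides the odd number $(r^k+1)/(r+1)$.
\end{proof}

For the rest of the section we assume that $w<p$, which is automatic when $q$ is prime. Here $L$ contains all polynomials of degree at most $w$, and Theorem~\ref{thm:stable} reflects the classical fact that $w+3$ points in general position in projective $w$-space lie on a unique rational normal curve. Together with Theorem~\ref{thm:main}, it gives an exact result of Hilton--Milner type.

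\begin{corollary}\label{cor:HM}
If $3\le w<p$, then the largest size of a non-canonical maximal clique in $\GP(q^2,m)$ is $w+1$ when $w$ is even, and is $w$ or $w+1$ when $w$ is odd.
\end{corollary}
\begin{proof}
The upper bound is Corollary~\ref{cor:stable}. The clique $C_u$ is not contained in a line, and it is maximal by Theorem~\ref{thm:main}(1).
\end{proof}

For odd $w$, the value $w+1$ would require a congruence between binomial coefficients.

\begin{proposition}\label{prop:odd}
Let $w$ be odd with $3\le w<p$, and assume that $p\nmid w+(-1)^k\binom wk$ for all $2\le k\le w-2$; this holds, for instance, if $p>2^w$. Then the largest size of a non-canonical maximal clique in $\GP(q^2,m)$ is $w$.
\end{proposition}
\begin{proof}
By Corollary~\ref{cor:HM}, it suffices to show that a clique $C$ with $0,1\in C$ and $|C|=w+1$ lies in $\F_q$. For $x\in C$, put $c_x=\prod_{z\in C\setminus\{x\}}(x-z)^{-1}$. By Lagrange interpolation, $\sum_{x\in C}c_xG(x)$ is the coefficient of $X^w$ in $G$ whenever $\deg G\le w$. Taking $G=(X^j)^*$, we find that $\sum_xc_x\bar x^j$ is $0$ for $0\le j<w$, and is $1$ for $j=w$.

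Let $f=X^*$ have degree $k$ and leading coefficient $\lambda$. Then $1\le k\le w-1$. Consider
$$S(Z)=\sum_{x\in C}c_xf(x)(x-Z)^w=\sum_{j=0}^w(-1)^j\binom wjZ^j\sum_{x\in C}c_xf(x)x^{w-j}.$$
The inner sum is $0$ for $j>k$, and is $\lambda$ for $j=k$. On the other hand, for $z\in C$, \eqref{eq:adj} gives
$$S(z)=\sum_{x\in C}c_x\bar x(\bar x-\bar z)^w=\gamma-w\bar z=\gamma-wf(z),\qquad\text{where }\gamma=\sum_{x\in C}c_x\bar x^{w+1}.$$
Hence $S=\gamma-wf$ as polynomials, and the coefficients of $Z^k$ give $(-1)^k\binom wk\equiv-w\pmod p$. This fails for $2\le k\le w-2$ by assumption, and for $k=w-1$ because $w$ is odd and $p\nmid2w$. So $k=1$. Since $f(0)=0$ and $f(1)=1$, we get $f=X$, and thus $C\subset\F_q$.

Finally, the integers $w+(-1)^k\binom wk$ with $2\le k\le w-2$ are nonzero and have absolute value at most $2^w$, so none of them is divisible by a prime $p>2^w$.
\end{proof}

\begin{remark}\label{rem:open}
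It seems plausible that, for all $q$ and $m$, every maximal clique with more than $|C_u|$ vertices is an affine image of a subfield. For $m=2$, this is the conjecture of Baker et al.\ \cite{BEHW96}. We have proved it for $w<p$, except for those odd $w$ that violate the hypothesis of Proposition~\ref{prop:odd}, where our bound is larger by one. For $w>p$, our bound exceeds the expected one by at most $p^{\lfloor\log_pw\rfloor}$, and we have not been able to remove this term.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BEHW96} R. D. Baker, G. L. Ebert, J. Hemmeter, A. J. Woldar, Maximal cliques in the Paley graph of square order, J. Statist. Plann. Inference 56 (1996) 33--38.

\bibitem{B84} A. Blokhuis, On subsets of $GF(q^2)$ with square differences, Indag. Math. 46 (1984) 369--372.

\bibitem{BGSY} A. E. Brouwer, S. Goryainov, L. Shalaginov, C. H. Yip, Cliques in Paley graphs of square order and in Peisert graphs, arXiv:2503.09914.

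\bibitem{BL73} A. Bruen, B. Levinger, A theorem on permutations of a finite field, Canad. J. Math. 25 (1973) 1060--1065.

\bibitem{C88} S. D. Cohen, Clique numbers of Paley graphs, Quaestiones Math. 11 (1988) 225--231.

\bibitem{GKSV18} S. Goryainov, V. V. Kabanov, L. Shalaginov, A. Valyuzhenich, On eigenfunctions and maximal cliques of Paley graphs of square order, Finite Fields Appl. 52 (2018) 361--369.

\bibitem{GMS22} S. Goryainov, A. Masley, L. Shalaginov, On a correspondence between maximal cliques in Paley graphs of square order, Discrete Math. 345 (2022) 112853.

\bibitem{GSY23} S. Goryainov, L. Shalaginov, C. H. Yip, On eigenfunctions and maximal cliques of generalised Paley graphs of square order, Finite Fields Appl. 87 (2023) 102150; arXiv:2203.16081.

\bibitem{L90} H. W. Lenstra, Jr., Automorphisms of finite fields, J. Number Theory 34 (1990) 33--40.

\bibitem{LP09} T. K. Lim, C. E. Praeger, On generalised Paley graphs and their automorphism groups, Michigan Math. J. 58 (2009) 293--308.

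\bibitem{MY25} G. Martin, C. H. Yip, Distribution of power residues over shifted subfields and maximal cliques in generalized Paley graphs, Proc. Amer. Math. Soc. 153 (2025) 109--124; arXiv:2403.04312.

\bibitem{Sze} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., American Mathematical Society, Providence, 1975.

\bibitem{S99} P. Sziklai, On subsets of $GF(q^2)$ with $d$th power differences, Discrete Math. 208/209 (1999) 547--555.

\bibitem{Sz99} T. Sz\H{o}nyi, Around R\'edei's theorem, Discrete Math. 208/209 (1999) 557--575.

\end{thebibliography}

\end{document}
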